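\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newcommand{\BbbZ}{\mathbb{Z}}
\newcommand{\BbbR}{\mathbb{R}}
\newcommand{\BbbC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal near-Dirichlet boundary conditions for a\\
$p^3$-corrected particle on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Hamiltonian $p^2-qp^3$ on an interval, where the small
parameter $q$ models an effect of quantum gravity. For every boundary
condition in the $U(2)$ family of the uncorrected particle, we find the
largest $N$ for which self-adjoint corrected boundary conditions can make
the eigenfunctions converge with $N$ derivatives as $q\to0$. The answer is
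$\infty$ for periodicity up to a phase, $4$ for the Dirichlet condition and
for a ring with a delta potential, and $1$ in every other case. In the
Dirichlet case we give explicit conditions whose eigenfunctions are, away
from resonances, perturbative through order~$q^4$, improving on the order
$q^2$ found by Louko. We prove that these conditions are essentially unique
and that no boundary conditions reach order~$q^5$. The time evolution
converges strongly to the Dirichlet one, both for the new conditions and
for Louko's. At a discrete set of interval lengths, a Dirichlet level mixes
maximally with a mode whose wavelength is at the quantum gravity scale.
\end{abstract}

\section{Introduction}

Higher powers of the momentum are a common way of representing quantum
gravity in low energy Hamiltonians~\cite{amelino}. The simplest is a cubic
term, which on an interval of length $L$ gives, in suitable units,
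$H=p^2-qp^3$. Here $q=\ell/L$, and $\ell$ is the quantum gravity length.
The eigenvalue equation then has a third solution, with wavelength of
order~$\ell$. Ali, Das and Vagenas used this solution to argue that $L$ is
quantised~\cite{adv}, whereas a treatment in a quasi-position
representation finds no such quantisation~\cite{bosso}.

Unitary evolution requires boundary conditions that make $H$ self-adjoint.
These are parametrised by $U(2)$ when $q=0$ \cite{bonneau} and by $U(3)$
when $q>0$~\cite{bdv,louko}. A general theory of such conditions for
third-order operators on star graphs is given in~\cite{mns}. Because the
cubic term raises the order of the equation, a small $q$ need not have a
small effect.

Louko \cite{louko} asked whether a given uncorrected condition can be
accompanied by corrected ones under which the theory is perturbatively
expandable, in the sense of~\cite{simon}. He noted that this is so for
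periodicity up to a phase. For the Dirichlet condition he worked order by
order, with an ansatz that omits the third solution, and found a family
with four continuous parameters and a sign that is consistent through
order~$q^2$. He reported that the consistency fails beyond that order, and
he left open the convergence of the time evolution and the global structure
of the spectrum. We know of no later improvement.

This leaves the question of how well an uncorrected condition can be
approximated when the corrected condition may depend on $q$ in any way.

Our main result is a sharp answer for the whole of~$U(2)$. Say that an
approximation has order $N$ if the eigenfunctions converge together with
$N$ derivatives. This is necessary for an expansion through order~$q^N$.
The best possible order is $\infty$ for periodicity up to a phase, $4$ for
the Dirichlet condition and for a ring with a nonzero delta potential, and
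$1$ otherwise. In the Dirichlet case order $4$ is attained, away from
resonances, by
\begin{subequations}
\label{eq:best}
\begin{align}
\phi''(L)&=e^{i\beta}\phi''(0)\ ,\\
(\phi-i\ell\phi')(L)&=e^{i\beta}(\phi-i\ell\phi')(0)\ ,\\
(\phi+2i\ell\phi'-\ell^2\phi'')(L)
&=-e^{i\beta}(\phi+2i\ell\phi'-\ell^2\phi'')(0)\ ,
\end{align}
\end{subequations}
where $\beta$ is any real number. These conditions admit one further
parameter, which may be any function of $q$ that tends to zero. Every
approximation of order $4$ agrees with this family up to~$o(q^2)$.

We also prove strong convergence of the time evolution for a class of
conditions that contains both \eqref{eq:best} and the near-Dirichlet
conditions of~\cite{louko}. For \eqref{eq:best} we locate the whole
spectrum, determine the low-lying levels through order~$q^8$, and show that
perturbation theory breaks down at a discrete set of lengths
$L\approx(2\pi n+\beta)\ell$.

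Section \ref{sec:H} puts the boundary form of $H$ into a normal form, and
Section \ref{sec:H0} treats the uncorrected Hamiltonian. Section
\ref{sec:families} constructs the approximations, and Section
\ref{sec:optimal} proves that they are optimal. The near-Dirichlet spectrum
is analysed in Section~\ref{sec:spectrum}, and Section \ref{sec:concl}
concludes. Two technical arguments are placed in appendices.

From now on $L=\hbar=1$. A star denotes complex conjugation. For functions,
$\|\cdot\|$ is the norm of $L_2([0,1])$, and $\cC^N$ stands for
$\cC^N([0,1])$. The distance between two subspaces of $\BbbC^n$ is the norm
of the difference of their orthogonal projections. Limits $q\to0$ may be
taken along any set of positive numbers. Constants in estimates may depend
on the energy level or on a bounded energy range.

\section{$p^3$-corrected Hamiltonian and its boundary form\label{sec:H}}

\subsection{Normal form}

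Let $p=-i\partial_x$, $P(k)=k^2-qk^3$ and $H=P(p)$, with $q>0$. With a
function $\phi$ we associate
\begin{align}
A=(1-qp)(1+\tfrac12qp)\phi\ ,\qquad B=(1-qp)p\phi\ ,\qquad C=p^2\phi\ ,
\end{align}
and the combinations
\begin{align}
A_+=A+\tfrac32qB=(1+qp-2q^2p^2)\phi\ ,\qquad
A_-=A-\tfrac32qB=(1-qp)^2\phi\ .
\label{eq:Apm}
\end{align}
We identify each of these with the vector in $\BbbC^2$ formed by its values
at $0$ and~$1$. The boundary data of $\phi$ are $w=(v,C)\in\BbbC^6$, where
$v=(A,B)$. They are related to the boundary values of
$(\phi,p\phi,p^2\phi)$ by an invertible matrix that tends to the identity
as $q\to0$.

Write $\langle X,Y\rangle=X(1)^*Y(1)-X(0)^*Y(0)$. Integration by parts
gives $(\phi,H\tilde\phi)-(H\phi,\tilde\phi)=-i\,\Omega(w,\tilde w)$, where
\begin{align}
\Omega(w,\tilde w)=\omega(v,\tilde v)-q^3\langle C,\tilde C\rangle\ ,
\qquad
\omega(v,\tilde v)=\langle A,\tilde B\rangle+\langle B,\tilde A\rangle\ .
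\label{eq:normal}
\end{align}
This amounts to the polynomial identity
\begin{align}
\frac{P(k)-P(l)}{k-l}=(1-qk)(1-ql)(k+l+qkl)-q^3k^2l^2\ .
\end{align}
The self-adjoint extensions of $H$ from $\cC_c^\infty(0,1)$ are obtained by
requiring $w\in\cL$, where $\cL\subset\BbbC^6$ is any three-dimensional
subspace on which $\Omega$ vanishes~\cite{louko,reed-simon}. We call such
an $\cL$ a \emph{corrected condition} and denote the extension by~$H_\cL$.
Its spectrum is discrete.

\subsection{Slow and fast solutions}

For bounded real $E$ and small~$q$, define $\epsilon=E+O(q^2)$, $z$ and
$\tau$ by
\begin{align}
E=\epsilon(1-z)^2\ ,\qquad z=q^2\epsilon\ ,\qquad \tau=\epsilon/(1-z)\ .
\label{eq:eps}
\end{align}
Then $P(k)-E=-q(k-k_0)F(k)$, where
\begin{align}
k_0=(1-z)/q\ ,\qquad F(k)=k^2-q\epsilon k-\epsilon(1-z)\ .
\end{align}
Every solution to $H\phi=E\phi$ therefore splits into a slow part and a
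fast wave,
\begin{align}
\phi=\chi+c\,e^{ik_0x}\ ,\qquad F(p)\chi=0\ .
\label{eq:split}
\end{align}
The fast wave is isolated by
\begin{align}
F(p)\phi=f e^{ik_0x}\ ,\qquad f=q^{-2}(1-z)(1-3z)\,c\ .
\label{eq:f}
\end{align}
Comparing coefficients of powers of $p$ gives the identity on which the
paper rests:
\begin{align}
F(p)\phi=(1-z)^2\bigl(C-\tau A_+-q^3\tau^2B\bigr)\ .
\label{eq:key}
\end{align}

Since $F$ is monic with bounded coefficients, every $\cC^j$ norm of $\chi$
is $O(\|\chi\|)$. One integration by parts then shows that
$\|\phi\|^2=(1+O(q))(\|\chi\|^2+|c|^2)$. Since $1-qk_0=O(q^2)$, the fast
wave contributes only $O(q|c|)$ to~$v$. Hence
\begin{align}
|v|=O\bigl(\|\chi\|+q^3|f|\bigr)\ ,\qquad |w|=O\bigl(\|\chi\|+|f|\bigr)\ .
\label{eq:sizes}
\end{align}

{\bf Lemma 1.}\
Suppose that solutions to $H\phi=E\phi$, with $E$ real, converge in $L_2$
as $q\to0$ to a nonzero solution of $p^2\psi=E^0\psi$. Then $E\to E^0$, and
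$\chi\to\psi$ in every~$\cC^j$. In particular, $\phi\to\psi$ in $\cC^N$ if
and only if $c=o(q^N)$.

\emph{Proof.}\
Pairing the equation with a test function not orthogonal to $\psi$ gives
$E\to E^0$. Next, $c=(e^{ik_0x},\phi)+O(q)\to0$ by the Riemann--Lebesgue
lemma. Thus $\chi\to\psi$ in~$L_2$. As $\chi$ is bounded in every $\cC^j$,
it converges in every~$\cC^j$. $\blacksquare$

\section{Uncorrected Hamiltonian\label{sec:H0}}

At $q=0$ the data $v$ are the boundary values of $(\psi,p\psi)$. An
\emph{uncorrected condition} is a two-dimensional subspace
$\Lambda\subset\BbbC^4$ on which $\omega$ vanishes. These form the $U(2)$
family, and we denote the corresponding extensions of $p^2$
by~$H^0_\Lambda$.

Given a phase $\beta$, let
\begin{align}
\Delta X=e^{-i\beta}X(1)-X(0)\ ,\qquad \Sigma X=e^{-i\beta}X(1)+X(0)\ .
\end{align}
Then $2\langle X,Y\rangle=(\Delta X)^*\Sigma Y+(\Sigma X)^*\Delta Y$.
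Substituting $\Delta A=\Delta A_+-\frac32q\Delta B$ and
$\Sigma A=\Sigma A_-+\frac32q\Sigma B$, we find for every $q\ge0$
\begin{align}
2\omega(v,\tilde v)
=(\Delta A_+)^*\Sigma\tilde B+(\Sigma B)^*\Delta\tilde A_+
+(\Sigma A_-)^*\Delta\tilde B+(\Delta B)^*\Sigma\tilde A_-\ .
\label{eq:omega}
\end{align}
For real $\alpha$, the form $\omega$ therefore vanishes on the plane
\begin{align}
\Lambda_q(\beta,\alpha):\qquad
\Delta A_+=0\ ,\qquad \cos\alpha\;\Sigma A_-=i\sin\alpha\;\Delta B\ .
\label{eq:Lambda}
\end{align}

At $q=0$ these equations read $\Delta\psi=0$ and
$\cos\alpha\,\Sigma\psi=\sin\alpha\,\Delta\psi'$. They describe a ring with
magnetic flux $\beta$ and a delta potential~\cite{albeverio}. We call
$\Lambda_0(\beta,\alpha)$ \emph{periodic} if $\cos\alpha=0$, when the
potential is absent, and of \emph{contact type} otherwise. The Dirichlet
condition is of contact type: it is $\Lambda_0(\beta,0)$ for every~$\beta$.

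Any uncorrected condition on which $\Delta\psi=0$ is one of the
$\Lambda_0(\beta,\alpha)$. Indeed, by \eqref{eq:omega} its image under
$(\Sigma A,\Delta B)$ is null for the form $x^*\tilde y+y^*\tilde x$
on~$\BbbC^2$, and the null lines of this form are spanned by the vectors
$(i\sin\alpha,\cos\alpha)$.

We shall use a standard \emph{counting principle}. If two self-adjoint
operators with discrete spectra agree on a subspace of codimension $d$ in
both domains, the numbers of their eigenvalues in any interval
$[\lambda-r,\lambda+r]$ differ by at most~$d$. This holds because each
number is the largest dimension of a subspace of the domain on which
$\|(H-\lambda)\phi\|\le r\|\phi\|$.

We also need the fact that the data of the uncorrected eigenfunctions obey
no relation that is polynomial in the energy. The proof is in
Appendix~\ref{app:data}.

{\bf Lemma 2.}\
Let $\psi_1,\psi_2,\ldots$ be an orthonormal eigenbasis of~$H^0_\Lambda$,
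with eigenvalues $E^0_m$ and data $v^0_m\in\Lambda$. There are $M$ and
$b>0$ such that
\begin{align}
\max_{m\le M}\bigl|(K_0+\tau_mK_1+\tau_m^2K_2)\,\xi_m\bigr|
\ge b\,\bigl(\|K_0\|+\|K_1\|+\|K_2\|\bigr)
\label{eq:interp}
\end{align}
for all linear functionals $K_0,K_1,K_2$ on~$\Lambda$, whenever each
$(\tau_m,\xi_m)\in\BbbR\times\Lambda$ is sufficiently close to
$(E^0_m,v^0_m)$. In particular, $v_1^0,\ldots,v_M^0$ span~$\Lambda$.

{\bf Definition.}\
Corrected conditions $\cL_q$ \emph{approximate $\Lambda$ to order $N$} if,
for each eigenspace $\mathcal E$ of~$H^0_\Lambda$, there are
$\dim\mathcal E$ orthonormal eigenfunctions of $H_{\cL_q}$ whose $\cC^N$
distance from $\mathcal E$ tends to zero with~$q$.

No regularity in $q$ is assumed of~$\cL_q$. By Lemma~1, order $N$ means
that the eigenfunctions converge and that their fast waves have
amplitude~$o(q^N)$.

This is necessary for perturbative expandability through order~$q^N$.
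Suppose that $\phi=\sum_jq^{a_j}u_j+o(q^N)$ in~$L_2$, where the sum is
finite, $a_j\ge0$, and the $u_j$ are smooth and independent of~$q$. Pair
this with $h(x)e^{ik_0x}$, where $h\in\cC_c^\infty(0,1)$ has unit integral.
The contributions of $\chi$ and of the $u_j$ vanish faster than any power
of~$q$, and so $c=o(q^N)$.

\section{Two families of boundary conditions\label{sec:families}}

The normal form \eqref{eq:normal} embeds $U(2)\times U(1)$ in the corrected
family. For any uncorrected condition $\Lambda$ and any phase~$\beta$,
\begin{align}
\cB(\Lambda,\beta)=\{(v,C)\mid v\in\Lambda,\ \Delta C=0\}
\end{align}
is a corrected condition for every~$q>0$. Within this family we single out
\begin{align}
\cD_q(\beta,\alpha)=\cB\bigl(\Lambda_q(\beta,\alpha),\beta\bigr)\ .
\end{align}
By \eqref{eq:Apm}, $\cD_q(\beta,0)$ is the condition~\eqref{eq:best}. The
reason for this choice is that $\Delta$ then annihilates the first two
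terms in~\eqref{eq:key}, so that only the term of order $q^3$ drives the
fast wave.

The fast wave satisfies $\Delta C=0$ by itself when $e^{ik_0}=e^{i\beta}$.
We measure the distance from this resonance by
\begin{align}
\delta=\bigl|e^{i/q}-e^{i\beta}\bigr|\ .
\end{align}

{\bf Proposition 1.}\
Let $\Lambda_q$ be uncorrected conditions that converge to~$\Lambda$, let
$\beta=\beta_q$ be arbitrary, and let $\cL_q$ be corrected conditions such
that $\eta:=\dist\bigl(\cL_q,\cB(\Lambda_q,\beta_q)\bigr)\to0$.
\begin{itemize}
\item[(a)] $\exp(-itH_{\cL_q})\to\exp(-itH^0_\Lambda)$ strongly, uniformly
for bounded~$t$.
\item[(b)] If $q+\eta=o(\delta)$, then $\cL_q$ approximates $\Lambda$ to
order~$1$, and $H_{\cL_q}\to H^0_\Lambda$ in the norm resolvent sense.
\item[(c)] If in addition $\Lambda_q=\Lambda_q(\beta_q,\alpha_q)$, then
normalised eigenfunctions of bounded energy have
\begin{align}
c=O\bigl(q^2(q^3+\eta)/\delta\bigr)\ .
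\label{eq:cbound}
\end{align}
The approximation hence has order $N$ whenever
$q^3+\eta=o(\delta\,q^{N-2})$.
\end{itemize}

\emph{Proof.}\
(a) We repair boundary data with a corrector built from the fast wave, much
as one does with boundary layers~\cite{vishik}. Given $(v,C)\in\BbbC^6$,
use fixed cutoff functions to construct smooth $g$ and $h$ as follows. The
function $g$ is linear near each end, with boundary values $g=A+\frac12qB$
and $pg=B$. The function $h$ is constant near each end, with boundary
values $h\,e^{ix/q}=C$. Then $\rho=g+q^2he^{ix/q}$ has data exactly
$(v,C)$. Since $P(q^{-1}+k)=-k/q-2k^2-qk^3$, we have
\begin{align}
\|\rho\|=O(|v|+q^2|C|)\ ,\qquad \|H\rho\|=O(|v|+q|C|)\ .
\label{eq:lift}
\end{align}

Let $H^0_\Lambda\psi=E^0\psi$, with data~$v^0$. The corrected data of
$\psi$ are $(v^0+O(q),O(1))$, while $\cL_q$ contains a vector
$(v^0,0)+o(1)$. Adding to $\psi$ the corrector of the difference, we obtain
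$\psi_q$ in the domain of~$H_{\cL_q}$, with $\psi_q\to\psi$ and
$(H-E^0)\psi_q\to0$ in~$L_2$. Duhamel's formula gives
\begin{align}
\bigl\|e^{-itH_{\cL_q}}\psi-e^{-itE^0}\psi\bigr\|
\le2\|\psi_q-\psi\|+|t|\,\|(H-E^0)\psi_q\|\ .
\label{eq:duhamel}
\end{align}
The eigenfunctions $\psi$ span a dense subspace, and (a) follows.

(b) Consider a normalised eigenfunction \eqref{eq:split} of bounded energy.
By \eqref{eq:f}, $|\Delta F(p)\phi|=(\delta+O(q))|f|$. On the other hand
$\Delta C=O(\eta|w|)$, so \eqref{eq:key} and \eqref{eq:sizes} give
\begin{align}
(\delta+O(q))\,|f|=O\bigl(1+(\eta+q^3)|f|\bigr)\ .
\end{align}
Hence $f=O(1/\delta)$ and $c=o(q)$. Moreover, $v$ lies within
$O(\eta/\delta)=o(1)$ of~$\Lambda_q$. Any sequence of such eigenfunctions
with $q\to0$ therefore has a subsequence that converges in $\cC^1$ to a
normalised eigenfunction of~$H^0_\Lambda$, with convergence of the
eigenvalues.

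Let $I$ be a bounded interval whose endpoints are not eigenvalues
of~$H^0_\Lambda$. Orthogonality survives the limit, so for small $q$ the
interval $I$ contains no more eigenvalues of $H_{\cL_q}$ than
of~$H^0_\Lambda$, counted with multiplicity. The functions $\psi_q$ of part
(a) show that it contains no fewer. This proves order~$1$, and also the
norm convergence of the spectral projections and the convergence of the
eigenvalues in~$I$. Letting $I$ grow gives norm resolvent convergence.

(c) Now $\Delta A_+=O(\eta|w|)$ as well, and \eqref{eq:key} gives
\begin{align}
(\delta+O(q))\,|f|=O\bigl((\eta+q^3)(1+|f|)\bigr)\ .
\end{align}
This implies \eqref{eq:cbound}, and Lemma~1 gives the order. $\blacksquare$

Part (a) needs no assumption about resonances, and it settles the question
about time evolution raised in~\cite{louko}. In both Case~I and Case~II of
that paper the $U(3)$ matrix has a $2\times2$ block and a $1\times1$ block.
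By the expansions in its Appendix~B, the first two rows of the boundary
condition tend to the Dirichlet condition. The third row, divided
by~$q^{3/2}$, tends to $\phi''(1)=-s\,\phi''(0)$, where $s$ is the
unimodular parameter used there. These conditions are thus within $o(1)$ of
$\cD_q(\beta,0)$ with $e^{i\beta}=-s$. Their time evolution converges
strongly by~(a), and by (c) they have order $2$ when $\delta$ is bounded
away from zero.

\section{Optimal order of approximation\label{sec:optimal}}

We now show that the family $\cD_q$ is the only route beyond order~$1$, and
that the last term in \eqref{eq:key} is an obstruction to order~$5$.

{\bf Proposition 2.}\
Suppose that $\cL_q$ approximates $\Lambda$ to order $N\ge2$ along some
sequence $q\to0$.
\begin{itemize}
\item[(a)] $\Lambda$ is periodic or of contact type.
\item[(b)] If $N\ge5$, then $\Lambda$ is periodic.
\item[(c)] If $N\le4$, there are $\beta_q$ and $\alpha_q$ such that
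$\Lambda_q(\beta_q,\alpha_q)\to\Lambda$ and
\begin{align}
\dist\bigl(\cL_q,\cD_q(\beta_q,\alpha_q)\bigr)=o(q^{N-2})\ .
\label{eq:rigid}
\end{align}
\end{itemize}

\emph{Proof.}\
We may assume $N\le5$. We may also pass to subsequences: for (c), choose
$\beta_q$ and $\alpha_q$ to minimise the distance, and apply the argument
below to an arbitrary subsequence.

By a diagonal argument there are an orthonormal eigenbasis $\psi_m$ of
$H^0_\Lambda$ and eigenfunctions $\phi_m$ of $H_{\cL_q}$ such that
$\phi_m\to\psi_m$ in~$\cC^N$. Their data $w_m=(v_m,C_m)\in\cL_q$ converge:
$v_m\to v^0_m$, and $C_m$ tends to the boundary values of $E^0_m\psi_m$.
Lemma~1, \eqref{eq:f} and \eqref{eq:key} give
\begin{align}
C_m-\tau_mA_{+,m}-q^3\tau_m^2B_m=o(q^{N-2})\ ,\qquad \tau_m\to E^0_m\ .
\label{eq:small}
\end{align}
By Lemma~2 we may label the eigenfunctions so that $v^0_1$ and $v^0_2$
span~$\Lambda$.

\emph{Step 1: a third vector in $\cL_q$.}\
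Fix a complement $\mathcal M$ of $\Lambda$ in~$\BbbC^4$. As $\dim\cL_q=3$,
there is a nonzero $e=(v_e,C_e)\in\cL_q$ with $v_e\in\mathcal M$. The form
$\omega$ pairs $\Lambda$ with $\mathcal M$ nondegenerately, because
$\Lambda$ is its own $\omega$-orthogonal complement. The equations
$\Omega(w_1,e)=\Omega(w_2,e)=0$ therefore imply
\begin{align}
|v_e|=O(\nu)\ ,\qquad \nu:=q^3\max_{j=1,2}|\langle C_j,C_e\rangle|\ .
\end{align}
In particular $C_e\ne0$, and we normalise $|C_e|=1$, so that $\nu=O(q^3)$.
From $\Omega(e,e)=0$ we get
\begin{align}
|C_e(1)|^2-|C_e(0)|^2=q^{-3}\omega(v_e,v_e)=O(q^{-3}\nu^2)=O(\nu)\ .
\end{align}
Define $\Delta$ and $\Sigma$ with the phase
$\beta_q=\arg\bigl(C_e(1)/C_e(0)\bigr)$. Then $\Delta C_e=O(\nu)$. Along a
subsequence, $e^{i\beta_q}\to e^{i\beta}$ and $C_e$ tends to a nonzero
multiple of $(1,e^{i\beta})$.

\emph{Step 2: separating the powers of the energy.}\
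The vectors $w_1,w_2,e$ converge to a linearly independent triple, and so
they form a basis of~$\cL_q$. Define the linear map $T:\Lambda\to\cL_q$ by
$Tv^0_j=w_j$ for $j=1,2$. Then $w_m=T\xi_m+t_me$, where $\xi_m\to v^0_m$
and $t_m$ is bounded.

Regard $\Delta C$, $\Delta A_+$ and $\Delta B$ as linear functionals
on~$\cL_q$. Each of them is $O(\nu)$ on~$e$. Applying $\Delta$ to
\eqref{eq:small} thus gives
\begin{align}
\bigl(\Delta C-\tau_m\Delta A_+-q^3\tau_m^2\Delta B\bigr)T\xi_m
=o(q^{N-2})+O(\nu)\ ,
\end{align}
and Lemma~2 yields
\begin{align}
\|\Delta C\circ T\|+\|\Delta A_+\circ T\|+q^3\|\Delta B\circ T\|
=o(q^{N-2})+O(\nu)\ .
\label{eq:three}
\end{align}

\emph{Step 3: proof of (a) and (b).}\
The right-hand side of \eqref{eq:three} tends to zero. The second term on
the left then shows that $\psi(1)=e^{i\beta}\psi(0)$ on~$\Lambda$, which by
Section \ref{sec:H0} proves~(a).

It follows that the limits of $C_1$, $C_2$ and $C_e$ are all multiples of
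$(1,e^{i\beta})$. This vector is null for $\langle\cdot,\cdot\rangle$, so
in fact $\nu=o(q^3)$. If $N=5$, the third term in \eqref{eq:three} now
gives $\Delta B\circ T\to0$. Hence $\psi'(1)=e^{i\beta}\psi'(0)$
on~$\Lambda$, which proves~(b).

\emph{Step 4: proof of (c).}\
For $N\le4$ we have $q^3=o(q^{N-2})$. By \eqref{eq:three} and Step~1,
$\Delta C$ and $\Delta A_+$ are $o(q^{N-2})$ on unit vectors of~$\cL_q$.
From \eqref{eq:normal} and \eqref{eq:omega}, any two such vectors satisfy
\begin{align}
(\Sigma A_-)^*\Delta\tilde B+(\Delta B)^*\Sigma\tilde A_-=o(q^{N-2})\ .
\label{eq:almostnull}
\end{align}
The equations $\Delta A=\Sigma A=\Delta B=0$ define only a line
in~$\BbbC^4$, whereas $\dim\Lambda=2$. We can hence choose a unit vector
$w\in\cL_q$ on which $(\Sigma A_-,\Delta B)$ stays bounded away from zero.
Setting $\tilde w=w$ in \eqref{eq:almostnull} shows that this pair is
within $o(q^{N-2})$ of a multiple of $(i\sin\alpha_q,\cos\alpha_q)$, for
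some real~$\alpha_q$. Letting $\tilde w$ vary then shows that
$\cos\alpha_q\,\Sigma A_--i\sin\alpha_q\,\Delta B$ is $o(q^{N-2})$ on unit
vectors of~$\cL_q$.

The three functionals that define $\cD_q(\beta_q,\alpha_q)$ are linearly
independent uniformly in small~$q$, and \eqref{eq:rigid} follows. Finally,
\eqref{eq:rigid} places $v_1$ and $v_2$ within $o(1)$ of
$\Lambda_q(\beta_q,\alpha_q)$, so this plane tends to~$\Lambda$.
$\blacksquare$

By Proposition~1(c), the conditions in part (c) are also sufficient when
$\delta$ is bounded away from zero. Away from resonances they thus
characterise the approximations of orders $2$, $3$ and~$4$.

We can now state the main result.

{\bf Theorem.}\
The highest order to which an uncorrected condition $\Lambda$ can be
approximated by corrected conditions is
\begin{align}
N(\Lambda)=
\begin{cases}
\infty & \text{if $\Lambda$ is periodic,}\\
4 & \text{if $\Lambda$ is of contact type, in particular Dirichlet,}\\
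1 & \text{otherwise.}
\end{cases}
\end{align}
This order is attained by a family that is defined for all small $q>0$ and
whose time evolution converges strongly. It cannot be exceeded along any
sequence $q\to0$.

\emph{Proof.}\
The upper bounds are Proposition~2. For any~$\Lambda$, the family
$\cB(\Lambda,q^{-1}+\pi)$ has $\delta=2$, and so it has order $1$ by
Proposition~1(b). For $\Lambda=\Lambda_0(\beta,\alpha)$, take
$\cD_q(\beta\pm q^{1/2},\alpha)$, with the sign chosen for each $q$ so that
$\delta\ge\sin q^{1/2}$. This has order $4$ by Proposition~1(c). For
periodic~$\Lambda$, the condition $\cD_q(\beta,\pi/2)$ says that
$\Delta\phi=\Delta\phi'=\Delta\phi''=0$. Its eigenfunctions
$e^{i(2\pi n+\beta)x}$ do not depend on~$q$, as observed in~\cite{louko}.
Proposition~1(a) applies to all three families. $\blacksquare$

In particular, no self-adjoint boundary conditions make all the
near-Dirichlet eigenfunctions expandable through order~$q^5$.

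\section{Near-Dirichlet spectrum and its resonances\label{sec:spectrum}}

We now study $\cD_q(\beta,\alpha)$ for small $q$ and~$\alpha$. It tends to
the Dirichlet condition in the sense of Proposition~1, however $\beta$
varies. We write $\mu=m\pi$, where $m=1,2,\ldots$ is fixed.

The spectrum as a whole is easy to locate. The spaces $\cD_q(\beta,\alpha)$
and $\cD_q(\beta,\pi/2)$ share the plane
$\Delta C=\Delta A_+=\Delta B=\Sigma A_-=0$. By the counting principle, for
every $q>0$ the number of eigenvalues in any compact interval differs by at
most one from the number of $n\in\BbbZ$ for which $P(2\pi n+\beta)$ lies in
that interval. The spectrum is therefore unbounded in both directions.

\subsection{Away from resonance}

{\bf Proposition 3.}\
There are a real function $\hat E_m$ and a function $\hat\chi_m(x)$,
analytic in $(q,\alpha)$ near $(0,0)$ and equal there to $\mu^2$ and
$\sin\mu x$, for which the following hold uniformly in~$\beta$.
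\begin{itemize}
\item[(a)] If $q$, $\alpha$ and $q/\delta$ tend to zero, there is exactly
one eigenvalue $E_m$ near~$\mu^2$. With a suitable normalisation of its
eigenfunction,
\begin{align}
E_m-\hat E_m=O(q^6/\delta)\ ,\qquad
\|\phi_m-\hat\chi_m\|_{\cC^j}=O(q^{5-j}/\delta)\quad(j\ge0)\ .
\end{align}
\item[(b)] With no restriction on~$\delta$,
\begin{align}
\bigl\|\exp(-itH_{\cD_q(\beta,\alpha)})\hat\chi_m
-e^{-it\hat E_m}\hat\chi_m\bigr\|=O(q^5+q^4|t|)\ .
\label{eq:longtime}
\end{align}
\end{itemize}

\emph{Proof.}\
Parametrise the slow solutions by $(\chi(0),\chi'(0))$. The two conditions
\eqref{eq:Lambda} act on them by a $2\times2$ matrix that is analytic in
$(\epsilon,q,\alpha,\beta)$. At $q=\alpha=0$ its determinant is
$2\sin(\sqrt\epsilon)/\sqrt\epsilon$ times a constant phase. This has a
simple zero at $\epsilon=\mu^2$, where the first column of the matrix is
nonzero. The implicit function theorem gives an analytic zero
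$\hat\epsilon_m$ and an analytic solution $\hat\chi_m$ with
$\hat\chi_m'(0)=\mu$, and \eqref{eq:eps} gives~$\hat E_m$. The map
$\chi(x)\mapsto\chi(1-x)^*$ commutes with~$p$, preserves \eqref{eq:Lambda}
and conjugates~$\epsilon$. By uniqueness, $\hat\epsilon_m$ is real.

(a) By Proposition~1 there is one eigenvalue near $\mu^2$, and its
eigenfunction, normalised by $\chi'(0)=\mu$, has $c=O(q^5/\delta)$. The
slow part thus satisfies \eqref{eq:Lambda} up to $O(q|c|)=O(q^6/\delta)$.
By Cramer's rule the determinant is $O(q^6/\delta)$, and hence so is
$\epsilon-\hat\epsilon_m$. The nonzero first column gives the same bound
for $\chi(0)-\hat\chi_m(0)$, and so for $\chi-\hat\chi_m$ in every~$\cC^j$.
Adding the fast wave proves~(a).

(b) By \eqref{eq:key}, $\hat\chi_m$ has
$\Delta C=q^3\tau^2\Delta B=O(q^3)$. A corrector with $v=0$ and $C=O(q^3)$
brings it into the domain. Now apply \eqref{eq:lift} and Duhamel's formula
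as in~\eqref{eq:duhamel}. $\blacksquare$

Fix any $\beta$, and let $\alpha$ be any convergent real series
$\sum_{j\ge1}a_jq^{j/2}$. When $\delta$ is bounded below, Proposition~3
gives expansions of the eigenfunctions in powers of $q^{1/2}$ with
remainder~$O(q^5)$.

For $\alpha=0$, which is the condition \eqref{eq:best}, the eigenvalues can
be found more precisely. Let $\kappa^2=\epsilon(1-\frac34z)$. We show in
Appendix \ref{app:secular} that, under the assumptions of part~(a),
\begin{align}
\bigl(1+\tfrac52z-2z^2+z^3\bigr)\sin\kappa
=3q\kappa\sin\bigl(\beta-\tfrac12q\epsilon\bigr)+O(q^9/\delta)\ .
\label{eq:reduced}
\end{align}
When $\delta$ is bounded below, this determines $E_m$ through order~$q^8$.
The leading terms are
\begin{align}
E_m=\mu^2+6(-1)^m\mu^2q\sin\beta+O(q^2)\ .
\label{eq:E1}
\end{align}
Let $\sigma=(-1)^m\cos\beta$. For $\beta=0$ or $\pi$ we find
\begin{align}
E_m=\mu^2-\bigl(\tfrac54+3\sigma\bigr)\mu^4q^2
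+\tfrac18\bigl(119+102\sigma+\sigma\mu^2\bigr)\mu^6q^4+O(q^6)\ .
\label{eq:E4}
\end{align}

In both near-Dirichlet cases of \cite{louko}, the levels of at least one
parity equal $\mu^2-\frac54\mu^4q^2$ through order~$q^2$. Equations
\eqref{eq:E1} and \eqref{eq:E4} show that \eqref{eq:best} belongs to
neither case. The uniqueness stated there under technical assumptions
therefore does not extend to general boundary conditions.

\subsection{At resonance}

The assumption on $\delta$ in Proposition~3(a) cannot be dropped.

{\bf Proposition 4.}\
Let $\alpha=0$, and fix $\beta$ and $m$ with $\sigma\ne1$. There is a
sequence $q_n$, with $1/q_n=2\pi n+\beta+O(1/n)$, along which two
eigenvalues tend to $\mu^2$ with the splitting
\begin{align}
4\mu^5\sqrt{1-\sigma}\;q_n^4\,\bigl(1+o(1)\bigr)\ .
\label{eq:gap}
\end{align}
In the limit, each of their eigenfunctions has half of its squared norm in
the Dirichlet mode and half in the fast wave.

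\emph{Proof.}\
We use the exact eigenvalue equation \eqref{eq:secular} of
Appendix~\ref{app:secular}. The function $G$ in it is real and analytic,
and it reduces to $\sin(\sqrt\epsilon)/\sqrt\epsilon$ at $q=0$. It hence
has an analytic zero $\epsilon_*(q)\to\mu^2$, at which
$\partial_\epsilon G\to(-1)^m/(2\mu^2)$. For large~$n$, choose $q_n$ so that
$q^{-1}-q\epsilon_*(q)=2\pi n+\beta$.

Put $q=q_n$ and $\epsilon=\epsilon_*+q^4y$. Then $k_0-\beta=2\pi n-q^5y$.
After division by $(-1)^nq^9$, equation \eqref{eq:secular} tends, uniformly
for bounded~$y$, to
\begin{align}
\frac{(-1)^m y^2}{4\mu^2}=\mu^8\bigl((-1)^m-\cos\beta\bigr)\ .
\end{align}
The roots $y=\pm2\mu^5\sqrt{1-\sigma}$ are simple. They therefore persist
for large~$n$, which gives~\eqref{eq:gap}.

For either normalised eigenfunction the fast wave contributes $O(q)$
to~$v$. Hence $\chi=a\sqrt2\sin\mu x+o(1)$, with $|a|^2+|c|^2\to1$. By
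\eqref{eq:f} and \eqref{eq:key},
\begin{align}
f\,\bigl(e^{i(k_0-\beta)}-1\bigr)=-q^3\epsilon^2\Delta B\ .
\end{align}
Taking moduli and dividing by $q^3$ gives
$|y||c|=2\mu^5\sqrt{1-\sigma}\,|a|+o(1)$. Thus $|a|-|c|\to0$.
$\blacksquare$

Along this sequence the Dirichlet mode is asymptotically an equal
superposition of the two eigenstates, and no eigenfunction converges to it.
It turns into the fast wave after a time of order~$q^{-4}$. The time scale
in \eqref{eq:longtime} is therefore sharp.

\section{Conclusions\label{sec:concl}}

We have determined, for every self-adjoint boundary condition of the free
particle on an interval, how closely the $p^3$-corrected particle can
follow it. Only three optimal orders occur: $1$, $4$ and~$\infty$. For the
Dirichlet condition, the conditions \eqref{eq:best} reduce the
nonperturbative part of the eigenfunctions to $O(q^5)$ away from
resonances, and no choice makes it $o(q^5)$ for all levels. Every
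approximation of order $4$ lies within $o(q^2)$ of the family~$\cD_q$. The
estimates hold level by level, and we do not claim that they are uniform
in~$m$.

The time evolution is more robust than the eigenfunctions. It converges
strongly whether or not the fast wave is resonant, both for our conditions
and for the near-Dirichlet conditions of~\cite{louko}.

Finally, at fixed $\beta$ the conditions \eqref{eq:best} involve the scale
$\ell$ but not the length~$L$, and they define a unitary theory for
every~$L$. They hence impose no quantisation of length of the kind proposed
in~\cite{adv}. Certain lengths $L\approx(2\pi n+\beta)\ell$ are
nevertheless distinguished, by a resonance that an ansatz without the fast
wave cannot detect.

\begin{appendix}

\section{Appendix: Boundary data of the uncorrected
eigenfunctions\label{app:data}}

In this appendix we prove Lemma~2. We first show that a polynomial $K(E)$,
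with values in the linear functionals on~$\Lambda$, vanishes identically if
$K(E^0_m)v^0_m=0$ for all~$m$.

Suppose that $K\ne0$. In a basis of $\Lambda$ write $K=(K^{(1)},K^{(2)})$,
and let $u=(K^{(2)},-K^{(1)})$. This is a nonzero polynomial with values
in~$\Lambda$, and it spans the kernel of $K(E)$ for all large~$E$. For
large~$m$, the vector $v^0_m$ is thus a nonzero multiple of $u(E^0_m)$. As
an eigenfunction of given energy is determined by its data, all large
eigenvalues are simple.

Let $a_j(E)$ and $b_j(E)$ be the components $A(j)$ and $B(j)$ of $u(E)$,
for $j=0,1$, and set $r_j(k)=b_j(k^2)+k\,a_j(k^2)$. Write $E^0_m=k_m^2$,
with $k_m>0$ for large~$m$. Since $(p+k_m)\psi_m$ is a multiple of
$e^{ik_mx}$,
\begin{align}
r_1(k_m)=e^{ik_m}\,r_0(k_m)\ .
\end{align}
If $r_0$ vanished identically, then so would~$r_1$, and separating even and
odd parts would give $u=0$. Hence $e^{ik_m}=R(k_m)$ for large~$m$, where
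$R=r_1/r_0$ is rational.

The limit of $R$ at infinity must then have modulus one, say~$e^{i\theta}$,
and the $k_m$ approach the set $\theta+2\pi\BbbZ$. By Rouch\'e's theorem,
$e^{ik}=R(k)$ has exactly one solution in the unit disc around
$\theta+2\pi n$ when $n$ is large. The number of eigenvalues below $k^2$ is
therefore at most $k/(2\pi)+O(1)$. But comparison with the Dirichlet
operator through the counting principle shows that this number is
$k/\pi+O(1)$. This contradiction proves that $K=0$.

The polynomials of degree at most two form a finite-dimensional space, so
finitely many of the conditions $K(E^0_m)v^0_m=0$ already force $K=0$. For
some~$M$, the quantity $\max_{m\le M}|K(E^0_m)v^0_m|$ is hence a norm on
this space. Equivalence of norms gives \eqref{eq:interp} at
$(\tau_m,\xi_m)=(E^0_m,v^0_m)$, and continuity gives it nearby with a
smaller~$b$. $\blacksquare$

\section{Appendix: The eigenvalue equation\label{app:secular}}

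In this appendix we derive the eigenvalue equation for \eqref{eq:best},
with $\epsilon$ near $\mu^2$ and $q$ small. The roots of $P(k)=E$ are then
distinct. They are $k_0$ and $k_\pm=\frac12q\epsilon\pm\kappa$. For
$j=0,\pm$ let
\begin{align}
z_j=1-qk_j\ ,\qquad \theta_j=k_j-\beta\ ,\qquad g_j=z_j^4/P'(k_j)\ ,
\end{align}
so that $z_0=z$. Write $\phi=\sum_jc_je^{ik_jx}$ and
$d_j=c_j(e^{i\theta_j}-1)$. The boundary conditions read
\begin{align}
\sum_jk_j^2d_j=0\ ,\qquad \sum_j(1+qk_j)d_j=0\ ,\qquad
\sum_jz_j^2(e^{i\theta_j}+1)c_j=0\ .
\label{eq:system}
\end{align}

The first two equations are independent, and their solutions are the
multiples of $d_j=z_j^2/P'(k_j)$. To check this, note that
\begin{align}
k_j^2z_j^2=E(1-qk_j)\ ,\qquad (1+qk_j)z_j^2=1-qk_j-q^2E\ ,
\end{align}
and that $\sum_jQ(k_j)/P'(k_j)=0$ for every polynomial $Q$ of degree at
most one. Expanding the determinant of \eqref{eq:system}, as a system for
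the~$c_j$, along its last row, we obtain the eigenvalue condition
\begin{align}
\sum_jg_j\cos(\theta_j/2)\prod_{l\ne j}\sin(\theta_l/2)=0\ .
\end{align}
With $\gamma=\beta-\frac12q\epsilon$ we have $\theta_\pm=\pm\kappa-\gamma$,
and the condition becomes
\begin{align}
G\sin(\theta_0/2)=g_0\,(\cos\kappa-\cos\gamma)\cos(\theta_0/2)\ ,
\label{eq:secular}
\end{align}
where
\begin{align}
G=(g_+-g_-)\sin\kappa+(g_++g_-)\sin\gamma\ ,\qquad
g_0=-\frac{q^9\epsilon^4}{(1-z)(1-3z)}\ .
\end{align}

Since $P'(k_\pm)=\pm2\kappa(z_\pm-z)$, we have
\begin{align}
\pm2\kappa\,g_\pm=z_\pm^3+zz_\pm^2+z^2z_\pm+z^3+\frac{z^4}{z_\pm-z}\ .
\end{align}
The relations $z_++z_-=2-z$, $z_+z_-=(1-z)^2$ and $z_+-z_-=-2q\kappa$ then
give
\begin{align}
\kappa(g_+-g_-)=1+\tfrac52z-2z^2+z^3+O(q^8)\ ,\qquad
g_++g_-=-3q+O(q^9)\ .
\end{align}
When $q=o(\delta)$ we have $2|\sin(\theta_0/2)|=\delta(1+o(1))$, so
\eqref{eq:secular} gives $G=O(q^9/\delta)$. Hence $\sin\kappa=O(q)$, and
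\eqref{eq:reduced} and \eqref{eq:E1} follow.

For $\beta=0$ or~$\pi$, inserting
$\epsilon=\kappa^2+\frac34q^2\kappa^4+\frac98q^4\kappa^6+O(q^6)$ in
\eqref{eq:reduced} and \eqref{eq:eps} gives
\begin{align}
\kappa-\mu&=-\tfrac32\sigma q^2\kappa^3
\bigl(1-\tfrac74q^2\kappa^2-\tfrac1{24}q^2\kappa^4\bigr)+O(q^6)\ ,\\
E&=\kappa^2-\tfrac54q^2\kappa^4-\tfrac78q^4\kappa^6+O(q^6)\ .
\end{align}
Solving the first equation by iteration and substituting in the second
yields~\eqref{eq:E4}.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{amelino}
G.~Amelino-Camelia,
``Quantum-spacetime phenomenology,''
Living Rev.\ Rel.\ {\bf 16}, 5 (2013)
[arXiv:0806.0339].

\bibitem{adv}
A.~F.~Ali, S.~Das and E.~C.~Vagenas,
``Discreteness of space from the generalized uncertainty principle,''
Phys.\ Lett.\ B {\bf 678}, 497 (2009)
[arXiv:0906.5396].

\bibitem{bosso}
P.~Bosso,
``On the quasi-position representation in theories with a minimal length,''
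arXiv:2005.12258.

\bibitem{bonneau}
G.~Bonneau, J.~Faraut and G.~Valent,
``Self-adjoint extensions of operators and the teaching of quantum
mechanics,''
Am.\ J.\ Phys.\ {\bf 69}, 322 (2001)
[arXiv:quant-ph/0103153].

\bibitem{bdv}
V.~Balasubramanian, S.~Das and E.~C.~Vagenas,
``Generalized uncertainty principle and self-adjoint operators,''
arXiv:1404.3962.

\bibitem{louko}
J.~Louko,
``Near-Dirichlet quantum dynamics for a $p^3$-corrected particle on an
interval,''
Gen.\ Relativ.\ Gravit.\ {\bf 47}, 55 (2015)
[arXiv:1404.5256].

\bibitem{mns}
D.~Mugnolo, D.~Noja and C.~Seifert,
``Airy-type evolution equations on star graphs,''
arXiv:1608.01461.

\bibitem{simon}
J.~Z.~Simon,
``Higher-derivative Lagrangians, nonlocality, problems, and solutions,''
Phys.\ Rev.\ D {\bf 41}, 3720 (1990).

\bibitem{reed-simon}
M.~Reed and B.~Simon,
{\it Methods of Modern Mathematical Physics II: Fourier Analysis,
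Self-adjointness\/}
(Academic, New York, 1975).

\bibitem{albeverio}
S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn and H.~Holden,
{\it Solvable Models in Quantum Mechanics\/}
(Springer, New York, 1988).

\bibitem{vishik}
M.~I.~Vishik and L.~A.~Lyusternik,
``Regular degeneration and boundary layer for linear differential equations
with small parameter,''
Uspekhi Mat.\ Nauk {\bf 12}, no.~5, 3 (1957).

\end{thebibliography}
\end{document}
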